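\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Constant-Depth Algorithms for $n$-fold ILPs via Parametric Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the parallel and space complexity of block-structured integer linear programs $\min\{c^Tx \mid Ax=b,\ \ell\le x\le u,\ x \text{ integral}\}$. For fixed block parameters and bounded matrix entries, $n$-fold, tree-fold, two-stage, multistage and 4-block programs are solved exactly by uniform threshold circuits of constant depth and polynomial size, with $b,c,\ell,u$ encoded in binary. Their decision versions are therefore $\TC$-complete, and optimal solutions can be computed in logarithmic space. For the first four classes, a constant number of rounds of sorting, summation and local arithmetic suffices, with $N^{1+\varepsilon}$ operations in total, where $N$ is the number of rows and columns. This gives parallel time $\cO(\log N)$, whereas earlier near-linear algorithms need a power of $\log N$ that grows with the parameters. We also place linear programs of bounded incidence treedepth in $\TC$, with no restriction on their entries. In contrast, linear programs of bounded pathwidth are $\mathsf P$-hard.
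\end{abstract}

\section{Introduction}
We consider integer linear programs (ILPs)
\begin{equation}\label{ilp}
\min\{c^Tx \mid Ax=b,\ \ell\le x\le u,\ x\text{ integral}\}
\end{equation}
with integer data and finite bounds. We write $N$ for the total number of rows and columns, and $\Delta\ge1$ for a bound on the absolute values of the entries of $A$. In an $n$-fold ILP,
\[
A=\begin{pmatrix}A_1&A_2&\cdots&A_n\\ B_1&&&\\ &B_2&&\\ &&\ddots&\\ &&&B_n\end{pmatrix},
\]
where each $A_i$ has $r$ rows and each $B_i$ has $s$ rows. Nesting this pattern gives tree-fold ILPs. The transposed patterns are the two-stage and multistage ILPs. Adding a few columns to an $n$-fold matrix gives a 4-block ILP.

Motivated by large data sets, Jansen, Lassota and Rohwedder~\cite{JLR} showed that $n$-fold ILPs can be solved in time near-linear in $N$. Their algorithm makes each augmenting step cheap, but it takes a near-linear number of steps, one after another. Later algorithms~\cite{CEHRW,CEPVW} can be parallelized and need polylogarithmically many stages, with an exponent that grows with the parameters. How much sequential computation, and how much memory, do these problems really require?

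We show that the number of stages need not depend on $N$ or on the size of the numbers at all. Up to constant-depth reductions, solving a block-structured ILP is exactly as hard as adding a list of numbers.

\paragraph*{Summary of Results}
\begin{itemize}
\item ILPs of dual or primal treedepth $k$ can be solved deterministically in $f(k,\Delta,\varepsilon)$ rounds with $f(k,\Delta,\varepsilon)N^{1+\varepsilon}$ arithmetic operations, for a computable $f$ (Theorems~\ref{thm-dual} and~\ref{thm-primal}). This covers $n$-fold, tree-fold, two-stage and multistage ILPs. The time on a PRAM is $f(k,\Delta,\varepsilon)\log N$.
\item For fixed parameters, these ILPs and 4-block ILPs are solvable in uniform $\TC$, and hence in logarithmic space. They are also hard for $\TC$ (Theorems~\ref{thm-four} and~\ref{thm-hard}). If $A$ and $c$ are encoded in unary, the optimal value of an $n$-fold ILP remains computable in $\TC$ for unbounded $\Delta$ (Theorem~\ref{thm-unary}).
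\item Linear programs of bounded incidence treedepth are solvable in $\TC$ for arbitrary entries (Theorem~\ref{thm-lp}). With pathwidth in place of treedepth they are $\mathsf P$-hard, even for constant entries (Theorem~\ref{thm-path}).
\end{itemize}
These results concern the dependence on $N$. They do not improve the parameter dependence $(rs\Delta)^{\cO(r^2s+s^2)}$ of~\cite{JLR}, and our function $f$ is larger. For 4-block ILPs the degree of the polynomial size bound depends on the parameters.

\paragraph*{Outline of New Techniques}
We move a single linking row $a^Tx=\beta$ into the objective, with a multiplier $\pi$, and keep the variables integral. After a lexicographic perturbation, the optimal solutions for the correct multiplier lie on one line, and the direction of this line is a Graver element. One division then yields a point on the line that almost satisfies the row. A correction of constant $\ell_1$-norm turns this point into an optimal solution.

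The whole algorithm inspects the objective only through signs of linear forms with boundedly many, bounded coefficients. This property survives when a multiplier is added to the objective. We can therefore run the algorithm for the remaining rows on the \emph{unknown} correct multiplier, and resolve each batch of its sign queries in constantly many rounds. Induction on the treedepth finishes the proof.

\paragraph*{Related Work}
De Loera et al.~\cite{DHOW} solved $n$-fold ILPs in polynomial time, and Hemmecke, Onn and Romanchuk~\cite{HOR} in fixed-parameter time. Faster algorithms and the connection to treedepth appear in~\cite{EHK,KLO,JLR}. The closest earlier results are those of Cslovjecsek et al.\ for dual treedepth~\cite{CEHRW} and for primal treedepth~\cite{CEPVW}. They too combine Lagrangian relaxation, parametric search and proximity. Parametric search is due to Megiddo~\cite{Meg}, and Norton, Plotkin and Tardos~\cite{NPT} applied it to side constraints. Our sensitivity lemma is the argument of~\cite{JLR}.

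4-block ILPs are solvable in polynomial time~\cite{HKW} and were recently shown to be fixed-parameter tractable~\cite{JOW,KLL}. Recent improvements of the parameter dependence in special cases are~\cite{CMZ,JOS}.

On the circuit side, Elberfeld, Jakoby and Tantau~\cite{EJT} proved meta theorems for structures of bounded treedepth and placed unary Subset Sum in $\TC$. Generating functions also underlie the space-efficient algorithms of~\cite{Kane,LN}. These methods need small numbers, while our bounds, right-hand sides and costs are binary.

\paragraph*{Structure of the Document}
Section~\ref{sec-pre} fixes the notation and the model of computation. Section~\ref{sec-corr} computes short corrections, and Section~\ref{sec-alg} builds the main algorithm on them. Section~\ref{sec-lp} treats linear programs and 4-block ILPs. The hardness results are in Section~\ref{sec-hard}.

\section{Preliminaries}\label{sec-pre}

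\begin{definition}
A \emph{decomposition of height $k$} of a graph is a rooted forest on its vertices in which every root-leaf path has at most $k$ vertices, and such that every edge of the graph joins a vertex to one of its ancestors. The least possible $k$ is the \emph{treedepth}.

The \emph{dual graph} of $A$ joins two rows if some column is nonzero in both. The \emph{primal graph} is the dual graph of $A^T$. The \emph{incidence graph} joins row $i$ to column $j$ if $A_{ij}\ne0$.
\end{definition}

Matrices are given by their nonzero entries, and a decomposition is part of the input. An $n$-fold matrix has an obvious dual decomposition of height $r+s$. Appending unit columns preserves a dual decomposition. A dual decomposition of height $k$ gives an incidence decomposition of height $k+1$: attach each column as a leaf to the deepest row of its support.

A sum of vectors is \emph{conformal} if all summands lie in a common orthant. A \emph{Graver element} of $A$ is a nonzero integral kernel vector that is not a conformal sum of two such vectors. Every integral kernel vector is a conformal sum of Graver elements. A \emph{circuit} is a primitive integral kernel vector of minimal support. Circuits are Graver elements.

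\begin{theorem}[\cite{EHK,KLO}]\label{thm-graver}
There is a computable integer $g=g(k,\Delta)$, polynomially bounded in $\Delta$ for fixed $k$, that bounds the $\ell_1$-norm of the Graver elements of every matrix with dual treedepth at most $k$ and entries bounded by $\Delta$.
\end{theorem}

\begin{lemma}\label{lem-inverse}
Let $A$ be such a matrix, and let $B$ be a nonsingular square matrix formed by columns of $(A\ I)$. Then $g!\,B^{-1}$ is integral, and the entries of $B^{-1}$ are at most $g$ in absolute value.
\end{lemma}
\begin{proof}
The vector $(B^{-1}e_i,-1)$ spans the kernel of $(B\ e_i)$. Its primitive integral multiple is a Graver element of this matrix, so its entries are bounded by $g$.
\end{proof}

We use two proximity bounds. In both, \eqref{ilp} is feasible and $z$ is any optimal solution of its LP relaxation. The first is the argument of Cook et al.~\cite{CGST}.

\begin{lemma}\label{lem-prox}
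If the circuits of $A$ have entries bounded by $\kappa$, then some optimal solution $x$ of \eqref{ilp} satisfies $\norm{x-z}_\infty\le N\kappa$.
\end{lemma}
\begin{proof}
Take an optimal $x$ closest to $z$ in the $\ell_1$-norm. Write $x-z=\sum_j\lambda_jh_j$ conformally, with at most $N$ circuits $h_j$ and $\lambda_j>0$. Optimality of $z$ gives $c^Th_j\ge0$. If $\lambda_j\ge1$, then $x-h_j$ is a closer optimal solution. Hence all $\lambda_j<1$.
\end{proof}

\begin{theorem}[\cite{CEPVW}]\label{thm-prox}
There is a computable $\rho=\rho(k,\Delta)$ such that, if $A$ has primal treedepth at most $k$, some optimal solution $x$ of \eqref{ilp} satisfies $\norm{x-z}_\infty\le\rho$.
\end{theorem}
The theorem is stated in~\cite{CEPVW} for nonnegative variables. Expressing upper bounds by slack variables raises the primal treedepth by at most one.

\begin{definition}
A \emph{round} on $P$ processors is one of the following operations.
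\begin{enumerate}
\item Every processor reads a constant number of memory cells, performs a constant number of operations $+,-,\times,/,\lfloor\cdot\rfloor$ and comparisons on rationals, and writes to its own cells.
\item An array of at most $P$ records is sorted by integer keys.
\item The prefix sums of an array of at most $P$ integers are computed.
\end{enumerate}
\end{definition}

Sorting and prefix sums let us group, count and route data and allocate processors, and we do so without further comment.

A round takes time $\cO(\log P)$ and $\cO(P\log P)$ operations on an arithmetic PRAM with concurrent reads. By $\TC$ we mean the functions computed by DLOGTIME-uniform threshold circuits of constant depth and polynomial size. This class is closed under composition and is contained in logarithmic space. It contains sorting, iterated addition, iterated multiplication and division of binary integers~\cite{HAB}. By substituting large powers of two, it also contains iterated sums and products of densely encoded integer polynomials in a fixed number of indeterminates. We never reduce fractions. In particular, a constant number of rounds on polynomially many processors is a $\TC$ computation.

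\section{Efficient Computation of Short Corrections}\label{sec-corr}

In this section and the next we fix integers $q\ge2$ and $m\ge1$ with $N\le q^m$. The $\cO$-notation hides computable functions of $k$, $\Delta$ and $m$, but not of $q$.

For the recursion we must allow the costs $c_j$ to lie in an arbitrary totally ordered vector space $V$ over $\Q$.

\begin{definition}
A \emph{test} asks for the sign of $c^T\lambda$, for an integral vector $\lambda$ with $\norm\lambda_1=\cO(1)$. A \emph{test algorithm} works in rounds and has no access to $c$, except that each processor may ask one test per round.
\end{definition}

\begin{lemma}\label{lem-sens}
Let $A$ have dual treedepth at most $k$, and let $\bar x$ be optimal for \eqref{ilp} with right-hand side $\bar b$. If the right-hand side $b$ is feasible, then it has an optimal solution $x$ with $\norm{x-\bar x}_1\le g\norm{b-\bar b}_1$.
\end{lemma}
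\begin{proof}
Choose an optimal $x$ closest to $\bar x$. Decompose $(x-\bar x,\ \bar b-b)$ conformally into Graver elements of $(A\ I)$. Suppose that a summand has the form $(h,0)$. Then $\bar x+h$ is feasible for $\bar b$, so $c^Th\ge0$. Thus $x-h$ is optimal for $b$ and closer to $\bar x$, a contradiction. Hence there are at most $\norm{b-\bar b}_1$ summands, each of norm at most $g$.
\end{proof}

\begin{lemma}\label{lem-corr}
Suppose that the dual decomposition of $A$ is a single tree of height at most $k$ and that $A$ has no zero column. Let $\bar x$ be an integral vector that satisfies the bounds and all rows except possibly the root. Let $R=\cO(1)$. A test algorithm with $\cO(1)$ rounds and $\cO(qN)$ processors finds a cheapest solution $x$ of \eqref{ilp} with $\norm{x-\bar x}_1\le R$, if there is one.
\end{lemma}
\begin{proof}
Attach the columns to the tree as leaves. A \emph{change at a node $v$} is an integral vector $z$ such that
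\begin{itemize}
\item $z$ is supported on the columns in the subtree of $v$, and $\norm z_1\le R$;
\item $\bar x+z$ satisfies the bounds and the rows in this subtree.
\end{itemize}
The \emph{label} of $z$ consists of $\norm z_1$ and the entries of $Az$ at the proper ancestors of $v$. There are $\cO(1)$ labels. Level by level from the leaves, we compute a cheapest change for every node and label. At a leaf there are only $2R+1$ vectors to try.

A change at an inner node $v$ is a sum of nonzero changes at no more than $R$ children. For each label, we \emph{keep} the $R$ children whose cheapest changes with this label cost least, or all children having such a change if there are fewer. Suppose that a change at $v$ uses a child with a label for which this child was not kept. At most $R-1$ other children are in use, so one of the $R$ kept children is free. Using it instead preserves the label at $v$ and the validity of the change, and does not increase the cost. Hence it suffices to compare the $\cO(1)$ combinations of the stored changes of kept children.

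To find the kept children for a label, split the candidates into groups of size $qR$, compare all pairs within each group, and retain the best $R$ of each group. After $m$ repetitions at most $R$ remain. Each comparison is a test with a vector of norm at most $2R$, and each repetition needs $\cO(qN)$ processors over all nodes.

The cheapest change at the root gives $x$.
\end{proof}

\section{The Row Elimination Algorithm}\label{sec-alg}

Call an instance \emph{elastic} if every row $i$ has two columns $e_i$ and $-e_i$ with bounds $[0,U_i]$, where $U_i$ exceeds $|b_i|$ plus the largest absolute value that the other columns can contribute to the row. An elastic instance is feasible, and it stays elastic when rows are deleted. We treat this case first.

Suppose that the decomposition is a single tree with root row $a^Tx=\beta$. Let $X$ be the finite set of integral vectors that satisfy the bounds and all other rows. By elasticity, $a^Tx$ takes values on both sides of $\beta+\frac12$ on $X$.

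If there are $p$ columns, order $\hat V=V\times\Q^p$ lexicographically and set $\hat c_j=(c_j,e_j)$. Then $\hat c^Td\ne0$ for every rational $d\neq0$, and a solution that is optimal for $\hat c$ is optimal for $c$. For $\pi\in\hat V$, let $F(\pi)$ be the set of minimizers of $\hat c^Tx+(a^Tx)\pi$ over $X$. Let $x^-(\pi)$ and $x^+(\pi)$ be points of $F(\pi)$ with the smallest and the largest value of $a^Tx$.

\begin{lemma}\label{lem-line}
There is a unique $\pi^*\in\hat V$ with
\[
a^Tx^-(\pi^*)<\beta+\tfrac12<a^Tx^+(\pi^*).
\]
If $\pi<\pi^*$, then $a^Tx^-(\pi)>\beta+\frac12$. If $\pi>\pi^*$, then $a^Tx^+(\pi)<\beta+\frac12$. Moreover, $x^+(\pi^*)-x^-(\pi^*)$ is a positive integer multiple of a Graver element $h$ of the non-root rows.
\end{lemma}
\begin{proof}
Among the pairs $y,y'\in X$ with $a^Ty<\beta+\frac12<a^Ty'$, choose one for which the point of the segment $[y,y']$ with $a$-value $\beta+\frac12$ has least $\hat c$-cost. Put
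\[
\pi^*=-\frac{\hat c^T(y'-y)}{a^T(y'-y)}.
\]
Then $y$ and $y'$ have the same cost under $\hat c+\pi^*a$. A point of $X$ with a smaller cost could replace the one of $y,y'$ on its side of $\beta+\frac12$ and give a better pair. Hence $y,y'\in F(\pi^*)$, which proves existence.

If $\pi<\pi'$, $x\in F(\pi)$ and $x'\in F(\pi')$, then adding the two optimality inequalities gives $a^Tx\ge a^Tx'$. This proves uniqueness and the two implications.

Let $W$ be the rational space of all $d$ with $\hat c^Td+(a^Td)\pi^*=0$. If $d\in W$ and $a^Td=0$, then $\hat c^Td=0$ and so $d=0$. Thus $\dim W\le1$. Decompose $x^+(\pi^*)-x^-(\pi^*)$ conformally into Graver elements of the non-root rows. Adding any one summand to $x^-(\pi^*)$ gives a point of $X$, so each summand has nonnegative cost under $\hat c+\pi^*a$. These costs sum to zero, so all summands lie in $W$. They are primitive and conformal, and therefore equal.
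\end{proof}

The lemma lets us compare any given $\pi$ with $\pi^*$ by solving two problems of smaller height. The next lemma compares many values at once.

\begin{lemma}\label{lem-locate}
Let a list of $n_0\le q^e$ elements of $\hat V$ be given. All of them can be compared with $\pi^*$ in $2^{\cO(e)}$ batches. Each batch consists of at most $q^2n_0$ comparisons between list elements, or of at most $q^2$ comparisons with $\pi^*$.
\end{lemma}
\begin{proof}
If we ever find an element equal to $\pi^*$, we compare all elements with it and stop. So assume that this does not happen.

For $e\le2$ one batch suffices. Otherwise split the list into at most $q^{e-2}$ groups of size at most $q^2$. Sort each group by comparing all of its pairs, and mark every $q$-th element. Recursively compare the at most $q^{e-1}$ marked elements with $\pi^*$. In each group fewer than $q$ elements remain undecided. A second recursive call, on at most $q^{e-1}$ elements, decides them.
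\end{proof}

\begin{theorem}\label{thm-elastic}
Elastic instances with a dual decomposition of height at most $k$ are solved by a test algorithm with $\cO(1)$ rounds and $\cO(q^{2k}N)$ processors.
\end{theorem}
\begin{proof}
We use induction on $k$, for all cost spaces $V$ simultaneously. The variable of a zero column is set to one of its bounds after one test. This settles $k=0$. For $k\ge1$, the trees of the decomposition define independent problems, which we solve side by side. So consider a single tree, with the notation above. Let $\mathcal S$ be the algorithm for height $k-1$, applied to the non-root rows. It needs $P=\cO(q^{2k-2}N)$ processors.

For $\pi\in\hat V$, running $\mathcal S$ with the costs
\begin{equation}\label{eq-cost}
(\hat c_j+a_j\pi,\ \pm a_j)\in\hat V\times\Q,
\end{equation}
ordered lexicographically, yields $x^-(\pi)$ and $x^+(\pi)$. A test $\lambda$ of $\mathcal S$ is answered once we know the sign of
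\begin{equation}\label{eq-test}
\hat c^T\lambda+(a^T\lambda)\pi .
\end{equation}

\emph{Step 1: comparing a value with $\pi^*$.} Call $\pi$ \emph{short} if it is given as $\hat c^T\mu/\nu$, with integral $\mu$ and $\nu\geq1$ such that $\norm\mu_1+\nu=\cO(1)$. For such a $\pi$, expression \eqref{eq-test} has the sign of $\hat c^T(\nu\lambda+(a^T\lambda)\mu)$. This sign is determined by one test on $c$ and, if the result is zero, by the first nonzero entry of the vector. So we can run $\mathcal S$ on \eqref{eq-cost}. By Lemma~\ref{lem-line}, we can thus compare a short value with $\pi^*$ in $\cO(1)$ rounds on $\cO(P)$ processors. Two short values are compared with each other by a single test.

\emph{Step 2: running $\mathcal S$ at $\pi^*$.} We now run $\mathcal S$ on \eqref{eq-cost} with $\pi=\pi^*$, although $\pi^*$ is unknown. In one round, $\mathcal S$ asks at most $P$ tests. Those with $a^T\lambda=0$ do not involve $\pi^*$. Each of the others is answered by comparing $\pi^*$ with the short value $-\hat c^T\lambda/a^T\lambda$. Since $P\le q^{\cO(1)}$, Lemma~\ref{lem-locate} and Step~1 answer all of them in $\cO(1)$ rounds on $\cO(q^2P)$ processors. As $\mathcal S$ has $\cO(1)$ rounds, we obtain $x^-=x^-(\pi^*)$ and $x^+=x^+(\pi^*)$ within the same bounds.

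\emph{Step 3: moving along the line.} By Lemma~\ref{lem-line}, $d=x^+-x^-$ is a multiple of a primitive vector $h$ with $\norm h_1\le g$. Choose $j$ with $d_j\ne0$. Then $h=id/|d_j|$ for the least $i\in\{1,\dots,g\}$ that makes this vector integral. Put
\[
\bar x=x^-+\left\lfloor\frac{\beta-a^Tx^-}{a^Th}\right\rfloor h .
\]
This integral point lies between $x^-$ and $x^+$, so $\bar x\in F(\pi^*)$. Therefore $\bar x$ is a cheapest point of $X$ with its value of $a^Tx$. Furthermore $0\le\beta-a^T\bar x<a^Th\le g\Delta$.

\emph{Step 4: correcting.} By Lemma~\ref{lem-sens}, an optimal solution lies within $\ell_1$-distance $R=g^2\Delta$ of $\bar x$. Lemma~\ref{lem-corr} finds one.

All four steps access $c$ only through tests, which completes the induction.
\end{proof}

\paragraph*{General Instances}
It remains to remove the assumption of elasticity.

\begin{theorem}\label{thm-dual}
There is a computable function $f$ such that, for every rational $\varepsilon>0$, ILPs with a dual decomposition of height $k$ are solved in $f(k,\Delta,\varepsilon)$ rounds with $f(k,\Delta,\varepsilon)N^{1+\varepsilon}$ operations. For fixed $k$ and $\Delta$, an optimal solution is computed, or infeasibility is detected, in $\TC$.
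\end{theorem}
\begin{proof}
Add the columns $\pm e_i$ for every row, with bounds that make the instance elastic. Give each of them the cost $1+\norm c_1\norm{u-\ell}_\infty$. An optimal solution avoids the new columns if and only if the original instance is feasible.

Apply Theorem~\ref{thm-elastic} with $V=\Q$, $m=\lceil4k/\varepsilon\rceil$ and the least admissible $q$. A test is now a constant number of arithmetic operations. The number of processors is $\cO(N^{1+\varepsilon/2})$, which leaves room for the logarithmic cost of sorting.
\end{proof}

\paragraph*{Primal Treedepth}
For the transposed structure, the multipliers found by the algorithm solve the LP relaxation.

\begin{lemma}\label{lem-mult}
For an elastic instance with integer costs and a dual decomposition of height $k$, a real vector $\pi$ maximizing
\[
\mathcal L(\pi)=\min_{\ell\le x\le u}\ c^Tx+\pi^T(Ax-b)
\]
can be computed within the bounds of Theorem~\ref{thm-dual}.
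\end{lemma}
\begin{proof}
Multiply $b,\ell,u$ by $g!$. This only scales $\mathcal L$. By Lemma~\ref{lem-inverse}, every subset of the rows now defines an integral polytope within the bounds.

For each tree, compute $x^-$, $x^+$ and $h$ as above, and give the root the multiplier $\pi_0=-c^Th/a^Th$. This is the first component of $\pi^*$. Hence $x^-$ and $x^+$ minimize $c+\pi_0a$ over $X$, and by integrality over the polytope of the non-root rows. A convex combination of them satisfies the root row. So replacing the root row by the term $\pi_0(a^Tx-\beta)$ in the objective preserves the LP optimum.

Repeat this on the remaining forest. After $k$ repetitions no row is left, and $\mathcal L(\pi)$ equals the LP optimum. By weak duality $\pi$ is a maximizer.
\end{proof}

\begin{theorem}\label{thm-primal}
Theorem~\ref{thm-dual} also holds for ILPs with a primal decomposition of height $k$.
\end{theorem}
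\begin{proof}
The dual of the LP relaxation, written as a minimization problem, is
\[
\min\{-b^Ty-\ell^Tv+u^Tw \mid A^Ty+v-w=c,\ v,w\ge0\}.
\]
Its matrix has a dual decomposition of height $k$. Put $K=g\norm c_1+1$ and $U=\norm c_\infty+N\Delta K+1$. The bounds $|y_i|\le K$ and $v_j,w_j\le U$ make this program elastic. Its Lagrangian function at the multiplier vector $x$ is $-\Phi(x)$, where
\[
\Phi(x)=c^Tx+K\norm{Ax-b}_1+U\sum_j\bigl((\ell_j-x_j)^++(x_j-u_j)^+\bigr).
\]
So Lemma~\ref{lem-mult} gives a minimizer $z$ of $\Phi$.

Suppose that the relaxation is feasible, with optimal value $\mathrm{OPT}$. The dual without the added bounds has an optimal solution $(y,v,w)$ supported on linearly independent columns. By Lemma~\ref{lem-inverse} its entries are smaller than $K$ in absolute value. For every $x$,
\[
c^Tx=\mathrm{OPT}+y^T(Ax-b)+v^T(x-\ell)+w^T(u-x).
\]
Hence $\Phi(x)>\mathrm{OPT}$ for every infeasible $x$, and $z$ is an optimal LP solution.

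By Theorem~\ref{thm-prox}, we may restrict each $x_j$ to the at most $2\rho+1$ integers in $[\ell_j,u_j]$ within distance $\rho$ of $z_j$. Check zero rows directly, and assign every other row to the deepest column of its support. For each column $j$ and each of the $\cO(1)$ assignments to its proper ancestors, compute the least cost of an assignment to the subtree of $j$ that satisfies the rows assigned there. This is a minimum, over $\cO(1)$ values of $x_j$, of a sum over the children. Each level therefore takes $\cO(1)$ rounds on $\cO(N)$ processors. A pass from the roots to the leaves recovers an optimal solution. If the ILP is infeasible, the tables contain no solution.
\end{proof}

\section{Linear Programs and 4-Block ILPs}\label{sec-lp}

A 4-block matrix has unbounded primal and dual treedepth, but bounded incidence treedepth. To treat rows and columns alike, we pass to a complementarity problem. The input is a square rational matrix $M$ with $z^TMz\ge0$ for all $z$, a vector $d$, and finite bounds $\ell\le u$. A \emph{solution} is a vector $z$ with $\ell\le z\le u$ such that $w=Mz+d$ satisfies
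\[
w_v>0\Rightarrow z_v=\ell_v,\qquad w_v<0\Rightarrow z_v=u_v\qquad\text{for all }v.
\]
The graph of $M$ joins distinct indices $v,v'$ if $M_{vv'}\neq0$ or $M_{v'v}\ne0$.

\begin{lemma}\label{lem-lcp}
For fixed $k$, given a decomposition of height $k$ of the graph of $M$, a solution can be computed in $\TC$.
\end{lemma}
\begin{proof}
We work in the ordered field $\mathbb F=\Q(\eta)$, where $\eta$ is a positive infinitesimal, and replace $M$ by $M+\eta I$. A solution of the new problem is bounded, and its limit for $\eta\to0$ solves the original problem.

For a node $v$, let $T_v$ be its subtree and $P_v$ its set of proper ancestors. Fixing values $p\in\mathbb F^{P_v}$ within the bounds leaves a problem on $T_v$ with a positive definite matrix. This problem has exactly one solution $z^v(p)$. For uniqueness, two solutions satisfy $(z-z')^T(w-w')\le0$, which forces $z=z'$. For existence, a solution exists for every small real $\eta>0$, by Brouwer's theorem applied to the projection of $z-w$ onto the box. It is determined by choosing, at each node, one of the equations $z_{v'}=\ell_{v'}$, $z_{v'}=u_{v'}$ and $w_{v'}=0$. Some choice works for arbitrarily small $\eta$, and hence over $\mathbb F$.

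Call an affine map $\mathbb F^{P_v}\to\mathbb F^{T_v}$ \emph{basic} if, at each node of $T_v$, one of these three equations holds identically. From the leaves upwards, we compute a list of polynomially many basic maps for each $v$, such that for every $p$ some listed map gives $z^v(p)$. At a root, we then select a listed vector that is a solution.

Suppose that the lists of the children of $v$ are known. Whether a listed map of a child gives the solution at $(p,z_v)$ is decided by the signs of polynomially many affine functions of $(p,z_v)$. Collect all these functions for all children, together with those that define the bounds on $(p,z_v)$. They live in dimension at most $k$, and their sign patterns divide the box into relatively open polytopes. Each such cell contains the average of at most $k+1$ of its vertices, and each vertex is the unique common zero of at most $k$ of the functions. Hence we can list polynomially many sample points that meet every cell.

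At each sample point, choose for every child the first listed map that gives the solution there. This choice is valid on the whole cell. It expresses the values of all proper descendants of $v$ as affine functions of $(p,z_v)$. Substitution gives $w_v=\alpha z_v+\psi(p)$, with $\psi$ affine.

We claim that $\alpha>0$. Let $\delta\in\mathbb F^{T_v}$ be the derivative of these values with respect to $z_v$, so $\delta_v=1$, and let $M'$ be the principal submatrix of $M+\eta I$ on $T_v$. The chosen maps are basic, so at every other node $\delta$ or $M'\delta$ vanishes. Thus $\alpha=(M'\delta)_v=\delta^TM'\delta>0$.

We add to the list of $v$ the three maps obtained by substituting
\[
z_v=\ell_v,\qquad z_v=u_v,\qquad z_v=-\psi(p)/\alpha .
\]
They are basic. To see that they suffice, take any $p$ and let $z=z^v(p)$. On the subtree of each child, $z$ is the solution for the parameters $(p,z_v)$. It is therefore given by the maps chosen for the cell of $(p,z_v)$. Since $z_v$ is at a bound or $w_v=0$, one of the three maps gives $z$.

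Each level takes a constant number of stages, each consisting of polynomially many iterated sums, products, quotients and comparisons in $\mathbb F$. We store elements as quotients of integer polynomials in $\eta$. Signs and limits are read from the lowest nonzero coefficients. List lengths, degrees and bit lengths grow polynomially per level, and there are $k$ levels. So the computation is in $\TC$.
\end{proof}

\begin{theorem}\label{thm-lp}
For fixed $k$, the LP relaxation of \eqref{ilp} is solvable in $\TC$ for matrices with arbitrary binary entries and an incidence decomposition of height $k$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem-lcp} to $z=(x,y)$ with
\[
M=\begin{pmatrix}0&A^T\\-A&0\end{pmatrix},\qquad d=\begin{pmatrix}c\\ b\end{pmatrix},\qquad \ell\le x\le u,\qquad |y_i|\le K.
\]
The graph of $M$ is the incidence graph of $A$. A solution is a saddle point of $c^Tx+y^T(Ax-b)$, so $x$ minimizes $c^Tx+K\norm{Ax-b}_1$ within its bounds. Take for $K$ a power of two, of polynomial bit length, that exceeds the bound from Cramer's rule on all basic dual solutions. As in the proof of Theorem~\ref{thm-primal}, $x$ is then an optimal LP solution whenever the LP is feasible. Otherwise $Ax\ne b$.
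\end{proof}

\begin{theorem}\label{thm-four}
Fix $k$ and $\Delta$. Let $A=(D\ A')$ have entries bounded by $\Delta$, where $D$ has at most $k$ columns and $A'$ has a dual decomposition of height $k$. Then \eqref{ilp} is solvable in $\TC$. In particular, this holds for 4-block ILPs.
\end{theorem}
\begin{proof}
We first show that a circuit $(x_0,x')$ of $A$ has entries $\cO(N^k)$. If $x_0=0$, this follows from Theorem~\ref{thm-graver}. Otherwise the columns in the support of $x'$ are linearly independent. Complete them by unit columns to a nonsingular matrix $B$. By Lemma~\ref{lem-inverse}, the matrix $E=g!\,B^{-1}D$ is integral with entries $\cO(N)$.

Kernel vectors supported within the circuit correspond to vectors $y$, supported within $x_0$, for which $Ey$ vanishes at the positions of the added unit columns. This system has at most $k$ unknowns and a one-dimensional solution space. Cramer's rule gives an integral solution $y\ne0$ with entries $\cO(N^{k-1})$. Then $g!\,y$ and $-Ey$ together form an integral multiple of the circuit with entries $\cO(N^k)$.

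Placing the columns of $D$ on top gives an incidence decomposition of height at most $2k+1$. Solve the relaxation by Theorem~\ref{thm-lp}. By Lemma~\ref{lem-prox}, only polynomially many assignments to the variables of $D$ need to be considered. For all of them in parallel, solve the remaining ILP by Theorem~\ref{thm-dual}, and return the best result.
\end{proof}

\paragraph*{Unary Entries}
Theorem~\ref{thm-lp} also reduces binary bounds and right-hand sides to small ones. Generating functions, as in~\cite{EJT,Kane,LN}, then handle growing entries.

\begin{theorem}\label{thm-unary}
Fix $k$. Suppose that $A$ has an incidence decomposition of height $k$, and that $A$, $c$ and a bound $\kappa$ on the entries of the circuits of $A$ are given in unary. Then feasibility and the optimal value of \eqref{ilp} are computable in $\TC$. For bounded dual treedepth, $\kappa$ need not be given.
\end{theorem}
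\begin{proof}
Solve the relaxation and shift the variables by the integer part of its solution. By Lemma~\ref{lem-prox}, we may then assume that all bounds are polynomially bounded.

For a node $v$ and an assignment $\sigma$ to the columns among its proper ancestors, define a Laurent polynomial $G_{v,\sigma}$. It has one indeterminate for the cost and one for each row among these ancestors. Every assignment to the columns in the subtree of $v$ that, together with $\sigma$, satisfies the rows in this subtree contributes one monomial. The exponents are its cost and its contributions to the ancestor rows.

If $v$ is a column, then $G_{v,\sigma}$ is a sum, over the values of $x_v$, of a monomial times a product of polynomials of the children. If $v$ is a row, we multiply the polynomials of the children and extract the coefficient of the power of the indeterminate of $v$ that makes the row hold.

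There are $k$ levels, at most $k+1$ indeterminates, and all degrees are polynomially bounded. So the computation is in $\TC$. The product over the roots is zero if the ILP is infeasible. Otherwise its lowest exponent is the optimal value of the shifted instance. The last claim follows from Theorem~\ref{thm-graver}.
\end{proof}

We do not know whether $c$ may be binary in this theorem. Already for one row, that case contains Knapsack with unary weights and binary profits.

\section{Lower Bounds}\label{sec-hard}

\begin{theorem}\label{thm-hard}
For fixed $k,\Delta\ge1$ and each class in Theorems~\ref{thm-dual}, \ref{thm-primal} and~\ref{thm-four}, deciding whether the optimal value is at most a given number is $\TC$-complete under $\mathsf{AC}^0$ Turing reductions.
\end{theorem}
\begin{proof}
Membership was shown above. Given bits $u_1,\dots,u_n$, the minimum of $-\sum_jx_j$ over $0\le x\le u$ is at most $-n/2$ if and only if at least half of the bits are one. This is the majority function, which is complete for $\TC$.
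\end{proof}

Linear programming is $\mathsf P$-hard~\cite{DLR}. We show that this persists for bounded pathwidth, so Theorem~\ref{thm-lp} does not extend to that case unless $\mathsf P=\TC$. The encoding of a stack by a rational number is that of Siegelmann and Sontag~\cite{SS}, with different digits.

\begin{theorem}\label{thm-path}
There is a constant $w$ for which the following problem is $\mathsf P$-hard under logarithmic-space reductions. Given an LP with a unique optimal solution, matrix entries bounded by $16$, and an incidence graph of pathwidth at most $w$, decide whether a given variable equals $1$ in this solution.
\end{theorem}
\begin{proof}
We reduce from the evaluation of a circuit of NOR gates. We first turn the circuit into a straight-line program with a constant number of registers. Every instruction has the form
\[
z\leftarrow\max\{0,\ \alpha z'+\alpha'z''+\gamma\},
\]
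where $\alpha,\alpha',\gamma$ are multiples of $\frac14$ and $|\alpha|+|\alpha'|\le4$.

A stack of bits $\beta_1,\beta_2,\dots$ is stored as $S=\sum_i\beta_i4^{-i}\le\frac13$. A bit $\beta$ is pushed by $S\leftarrow(S+\beta)/4$. The top bit is popped by
\[
Y\leftarrow4S,\quad Y_1\leftarrow(2Y-1)^+,\quad Y_2\leftarrow(2Y-2)^+,\quad \beta\leftarrow Y_1-Y_2,\quad S\leftarrow Y-\beta .
\]
This is correct because $Y\in[0,\frac13]\cup[1,\frac43]$. The program pushes the input bits and then visits the gates in topological order. It reads each input of a gate by popping a copy of the stack the appropriate number of times. From the two inputs $\beta,\beta'$ it computes $(1-\beta-\beta')^+$ and pushes the result. The program has polynomial length $T$ and can be written in logarithmic space.

Introduce a variable $z_t\ge0$ for the result of instruction $t$. Add the constraint $z_t\ge\alpha z_i+\alpha'z_j+\gamma$, where $i,j<t$ are the instructions that last wrote the operands. Multiply it by $4$ and add a slack variable. The true computation $z^*$ is feasible, and remains so if all variables are restricted to $[0,8]$. For each $t$, form a bag from the variables currently held in registers, the variable $z_t$, and the row and slack of instruction $t$. These bags are a path decomposition of constant width.

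We minimize $\sum_t16^{T-t}z_t$. For a feasible $z$, let
\[
s_t=z_t-\max\{0,\alpha z_i+\alpha'z_j+\gamma\}\ge0 .
\]
Induction on $t$ gives $|z_t-z_t^*-s_t|\le\sum_{i<t}4^{t-i}s_i$. Therefore
\[
\sum_t16^{T-t}(z_t-z^*_t)\ \ge\ \sum_i16^{T-i}s_i\Bigl(1-\sum_{j\ge1}4^{-j}\Bigr)=\frac23\sum_i16^{T-i}s_i .
\]
The right-hand side is positive unless all $s_i$ vanish, that is, unless $z=z^*$. So $z^*$ is the unique optimal solution, and one of its variables holds the output of the circuit.
\end{proof}

\end{document}
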